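\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ls}{\mathscr L_s}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[A Short Proof of the Asymptotic Expansions]
{A Short Proof of the Asymptotic Expansions of the Fundamental Solution
of $-\Delta+(-\Delta)^s$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35A08; Secondary 35C20, 35R11, 35A21}
\keywords{Mixed local--nonlocal operators, fundamental solutions,
Riesz kernels, Mellin--Barnes integrals, B\^ocher-type theorem}

\begin{abstract}
Li, Wang, and Xie expanded the fundamental solution of
$-\Delta+(-\Delta)^s$, $0<s<1$, and its gradient at the origin and at
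infinity. We give a short proof of their theorem. The fundamental solution
is an absolutely convergent integral of Riesz kernels of complex order, and
all six cases follow by moving the line of integration. A single estimate
controls every remainder, and the two constants left undetermined in the
original statement are evaluated. We also prove their B\^ocher-type theorem
with one sequence of test functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the mixed local--nonlocal operator
\[
\Ls:=-\Delta+(-\Delta)^s,\qquad 0<s<1,
\]
in $\R^n$, $n\ge2$. Since its two parts have different orders, its
fundamental solution is not homogeneous: it resembles that of $-\Delta$ at
short distances and that of $(-\Delta)^s$ at long distances. For $n\ge3$,
these leading terms are covered by the work of Rao, Song, and
Vondra\v{c}ek \cite{RSV2006} on subordinate Brownian motion. Two-sided
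bounds are proved in \cite{CKSV2010} for bounded $C^{1,1}$ open sets and in
\cite{GLX2026} for the whole space. Li, Wang, and Xie \cite{LWX2026}
recently found the first correction at both ends, for the function and for
its gradient, in every dimension $n\ge2$. Our aim is to give a simpler proof
of their result.

We use the conventions
\[
\widehat f(\xi)=\int_{\R^n}e^{-ix\cdot\xi}f(x)\dd x,
\qquad
(-\Delta)^su(x)=A_{n,s}\,\mathrm{PV}\!\int_{\R^n}
\frac{u(x)-u(y)}{|x-y|^{n+2s}}\dd y,
\]
where $A_{n,s}>0$ is chosen so that $(-\Delta)^s$ has symbol $|\xi|^{2s}$.
Let $\mathcal L^{2s}(\R^n)$ be the space of functions $u$ with
$(1+|x|)^{-n-2s}u\in L^1(\R^n)$. For a Schwartz function $\varphi$ one has
$|\Ls\varphi(x)|\le C(1+|x|)^{-n-2s}$, so $\Ls$ acts on this space by
$\langle\Ls u,\varphi\rangle=\int_{\R^n}u\,\Ls\varphi\dd x$. Finally, put
\[
\omega_{n-1}=\frac{2\pi^{n/2}}{\Gamma(n/2)},
\qquad
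\kappa_{n,\alpha}
=\frac{\Gamma\!\left(\frac{n-\alpha}{2}\right)}
{2^\alpha\pi^{n/2}\Gamma\!\left(\frac\alpha2\right)},
\]
and let $\gamma$ be Euler's constant. The function
$\alpha\mapsto\kappa_{n,\alpha}$ is holomorphic in $\mathbb C$ except for
simple poles at $n,n+2,n+4,\ldots$, and $\kappa_{n,0}=0$.

The following is \cite[Theorem~1.1]{LWX2026}, with the values of $C_{3,s}$
and $C_{2,s}$ added.

\begin{theorem}\label{thm:main}
For $n\ge2$ and $0<s<1$, the tempered distribution
\[
\Gamma_{n,s}=\mathcal F^{-1}m,\qquad m(\xi)=\frac1{|\xi|^2+|\xi|^{2s}},
\]
solves $\Ls\Gamma_{n,s}=\delta_0$ in $\mathcal S'(\R^n)$. It is a real,
radial, locally integrable function, smooth outside the origin, with the
following expansions.

\begin{enumerate}
\item \textbf{Behavior as $|x|\to0$.}

\noindent If $n>4-2s$, then
\begin{equation}\label{eq:o1}
\begin{aligned}
\Gamma_{n,s}(x)&=\frac{|x|^{2-n}}{(n-2)\omega_{n-1}}
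 -\kappa_{n,4-2s}|x|^{4-2s-n}+o(|x|^{4-2s-n}),\\
\nabla\Gamma_{n,s}(x)&=-\frac{x}{\omega_{n-1}|x|^n}
 -(4-2s-n)\kappa_{n,4-2s}\,x|x|^{2-2s-n}\\
 &\qquad+o(|x|^{3-2s-n}).
\end{aligned}
\end{equation}
If $n=3$ and $s=\frac12$, then
\begin{equation}\label{eq:o2}
\begin{aligned}
\Gamma_{3,1/2}(x)&=\frac1{4\pi|x|}-\frac1{2\pi^2}\log\frac1{|x|}+O(1),\\
\nabla\Gamma_{3,1/2}(x)&=-\frac{x}{4\pi|x|^3}+\frac{x}{2\pi^2|x|^2}+O(1).
\end{aligned}
\end{equation}
If $n=3$ and $s<\frac12$, then, with
$C_{3,s}=-\bigl(4\pi(1-s)\sin\frac{\pi}{2-2s}\bigr)^{-1}$,
\begin{equation}\label{eq:o3}
\begin{aligned}
\Gamma_{3,s}(x)&=\frac1{4\pi|x|}+C_{3,s}
 -\kappa_{3,4-2s}|x|^{1-2s}+o(|x|^{1-2s}),\\
\nabla\Gamma_{3,s}(x)&=-\frac{x}{4\pi|x|^3}
 -(1-2s)\kappa_{3,4-2s}\,x|x|^{-1-2s}+o(|x|^{-2s}).
\end{aligned}
\end{equation}
If $n=2$, then, with $C_{2,s}=(\log2-\gamma)/(2\pi)$,
\begin{equation}\label{eq:o4}
\begin{aligned}
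\Gamma_{2,s}(x)&=\frac1{2\pi}\log\frac1{|x|}+C_{2,s}
 -\kappa_{2,4-2s}|x|^{2-2s}+o(|x|^{2-2s}),\\
\nabla\Gamma_{2,s}(x)&=-\frac{x}{2\pi|x|^2}
 -(2-2s)\kappa_{2,4-2s}\,x|x|^{-2s}+o(|x|^{1-2s}).
\end{aligned}
\end{equation}

\item \textbf{Behavior as $|x|\to\infty$.}

\noindent If $s\ne\frac12$, then
\begin{equation}\label{eq:i1}
\begin{aligned}
\Gamma_{n,s}(x)&=\kappa_{n,2s}|x|^{2s-n}
 -\kappa_{n,4s-2}|x|^{4s-2-n}+o(|x|^{4s-2-n}),\\
\nabla\Gamma_{n,s}(x)&=-(n-2s)\kappa_{n,2s}\,x|x|^{2s-2-n}\\
 &\qquad+(n+2-4s)\kappa_{n,4s-2}\,x|x|^{4s-4-n}+o(|x|^{4s-3-n}).
\end{aligned}
\end{equation}
If $s=\frac12$, then
\begin{equation}\label{eq:i2}
\begin{aligned}
\Gamma_{n,1/2}(x)&=\kappa_{n,1}|x|^{1-n}
 +\kappa_{n,-1}|x|^{-n-1}+o(|x|^{-n-1}),\\
\nabla\Gamma_{n,1/2}(x)&=-(n-1)\kappa_{n,1}\,x|x|^{-n-1}\\
 &\qquad-(n+1)\kappa_{n,-1}\,x|x|^{-n-3}+o(|x|^{-n-2}).
\end{aligned}
\end{equation}
\end{enumerate}
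\end{theorem}

In particular, $C_{2,s}$ does not depend on $s$. The proof also expands
every derivative of $\Gamma_{n,s}$ to any order; see \eqref{eq:remainder}
and \eqref{eq:expansion}.

In \cite{LWX2026} the expansions are applied to isolated singularities of
nonnegative supersolutions. For the Laplacian, the distributional form of
B\^ocher's theorem is due to Brezis and Lions \cite{BL1981}, and Dupaigne
and Ponce \cite{DP2004} treated singular sets of zero capacity. The
fractional Laplacian was considered by Li, Wu, and Xu \cite{LWX2018}.
Klimsiak \cite{K2026} used probabilistic potential theory to treat a class
of L\'evy operators with drift, for functions that are nonnegative in the
whole space. The version in \cite[Theorem~1.2]{LWX2026} imposes a sign only
in the ball. We give a short proof of it as well, independent of
Theorem~\ref{thm:main}.

\begin{theorem}[B\^ocher-type theorem]\label{thm:bocher}
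Let $n\ge2$, $0<s<1$, and $c\in L^\infty(B_1)$. If
$u\in\mathcal L^{2s}(\R^n)$ is nonnegative a.e.\ in $B_1$ and
$\Ls u+cu\ge0$ in $\mathcal D'(B_1\setminus\{0\})$, then
\[
\Ls u+cu=\mu+a\delta_0\qquad\text{in }\mathcal D'(B_1),
\]
where $a\ge0$ and $\mu$ is a nonnegative Radon measure on $B_1$ with no
atom at the origin.
\end{theorem}

Let us describe the arguments and their sources. The proof of
Theorem~\ref{thm:main} in \cite{LWX2026} cuts $m$ into low and high
frequencies and expands each piece in powers of $|\xi|$. It needs the
continuation of these powers as distributions, finite parts at the critical
exponent, dyadic kernel estimates, and a discussion of the remainder in each
regime. Here we write $m$ exactly as an integral of the powers
$|\xi|^{-\alpha}$ with $\Re\alpha=1+s$. These powers and their inverse
Fourier transforms are all locally integrable, and Fubini's theorem gives
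\begin{equation}\label{eq:representation}
\Gamma_{n,s}(x)=\frac1{2\pi i}\int_{1+s-i\infty}^{1+s+i\infty}
M(\alpha)\,\kappa_{n,\alpha}|x|^{\alpha-n}\dd\alpha,
\end{equation}
where
\begin{equation}\label{eq:M}
M(\alpha)=\frac{\pi}{\theta\sin\bigl(\pi(\alpha-2s)/\theta\bigr)},
\qquad \theta=2-2s.
\end{equation}
The poles to the right of the line give the expansion at the origin, and
those to the left give the expansion at infinity. A logarithm appears when
a pole of $M$ coincides with a pole of $\kappa_{n,\alpha}$.

Reading an expansion from the poles of a Mellin transform is a classical
method; see \cite{FGD1995}. The closest earlier use of it that we know
concerns the Linnik densities
$\mathcal F^{-1}\bigl((1+|\xi|^\theta)^{-1}\bigr)$, studied by Kotz,
Ostrovskii, and Hayfavi \cite{KOH1995}, Ostrovskii \cite{O1995}, and Lim and
Teo \cite{LT2010}. In fact, $\Delta\Gamma_{n,s}+\delta_0$ is such a density.
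Lim and Teo reach the analogue of \eqref{eq:representation} by rotating a
Hankel integral into an integral of modified Bessel functions. Similar
representations are known for fractional Helmholtz equations
\cite[Appendix~A]{LL2026}. We use none of these results, and the direct
superposition of Riesz kernels makes Bessel functions unnecessary.

For Theorem~\ref{thm:bocher}, we replace a test function $\varphi\ge0$ by a
smooth version of $(\varphi+j^{-1}\log|x|)^+$ and let $j\to\infty$. Removing
a point by means of a small multiple of a subharmonic function with a pole
is an old device of potential theory. Test functions built from a singular
subsolution appear in \cite{BL1981,LWX2018,LWX2026}, and the convexity
inequality we use is of the Kato and C\'ordoba--C\'ordoba type
\cite{CC2003}. By applying the truncation to an arbitrary $\varphi$, we
obtain the sign of $\Ls u+cu$ in the whole ball at once, so no distribution
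supported at the origin has to be analyzed.

Sections~\ref{sec:main} and~\ref{sec:bocher} contain the proofs of
Theorems~\ref{thm:main} and~\ref{thm:bocher}. For completeness,
Appendix~\ref{app:riesz} recalls the standard computation of the Fourier
transform of a Riesz kernel.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
For real $b$, write
$\int_{(b)}g=\frac1{2\pi i}\int_{b-i\infty}^{b+i\infty}g(\alpha)\dd\alpha$.
Suppose that $g$ is meromorphic, has no pole on the boundary of the strip
$a\le\Re\alpha\le b$, and decays exponentially in this strip as
$|\Im\alpha|\to\infty$. The residue theorem on tall rectangles gives
\begin{equation}\label{eq:shift}
\int_{(b)}g-\int_{(a)}g=\sum_{a<\Re p<b}\ \Res_{\alpha=p}g(\alpha).
\end{equation}

\medskip
\noindent\textbf{Step 1. The multiplier as an integral of powers.}
The function $M$ in \eqref{eq:M} satisfies $M(\alpha-\theta)=-M(\alpha)$,
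and $|M(\alpha)|\le Ce^{-\pi|\Im\alpha|/\theta}$ for $|\Im\alpha|\ge1$. Its
poles are the points $\alpha_k=2s+k\theta$, $k\in\mathbb Z$, and
\begin{equation}\label{eq:M-laurent}
M(\alpha_k+h)=\frac{(-1)^k}{h}+O(h)\qquad\text{as }h\to0.
\end{equation}
Note that
\[
\alpha_{-1}=4s-2,\qquad\alpha_0=2s,\qquad\alpha_1=2,\qquad\alpha_2=4-2s.
\]
Fix $\xi\ne0$ and let $I=\int_{(1+s)}M(\alpha)|\xi|^{-\alpha}$. The same
integral over $\Re\alpha=1+s-\theta$ equals $-|\xi|^\theta I$, and the only
pole between the two lines is $2s$. Hence
$(1+|\xi|^\theta)I=|\xi|^{-2s}$ by \eqref{eq:shift}, that is,
\begin{equation}\label{eq:multiplier}
m(\xi)=\int_{(1+s)}M(\alpha)|\xi|^{-\alpha}.
\end{equation}

\medskip
\noindent\textbf{Step 2. The integral representation.}
Let $P=\{\alpha_k:k\in\mathbb Z\}\cup\{n,n+2,\ldots\}$, a discrete set that
does not meet $(2s,2)$. For $b\in\R\setminus P$ and $x\ne0$, define
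\[
E_b(x)=\int_{(b)}M(\alpha)\kappa_{n,\alpha}|x|^{\alpha-n}.
\]
Stirling's formula \cite[Corollary~1.4.4]{AAR1999} states that
$|\Gamma(a+it)|\sim\sqrt{2\pi}\,|t|^{a-1/2}e^{-\pi|t|/2}$ as $|t|\to\infty$,
uniformly for bounded real $a$. The exponential factors cancel in
$\kappa_{n,\alpha}$. Thus, for bounded $b$,
\begin{equation}\label{eq:decay}
|M(b+it)\kappa_{n,b+it}|\le C|t|^{n/2-b}e^{-\pi|t|/\theta},
\qquad |t|\ge1.
\end{equation}
For each multi-index $\beta$ we have
$\bigl|\partial_x^\beta|x|^{\alpha-n}\bigr|
\le C(1+|\alpha|)^{|\beta|}|x|^{\Re\alpha-n-|\beta|}$, so we may
differentiate under the integral sign. Therefore $E_b$ is smooth and
\begin{equation}\label{eq:remainder}
|\partial^\beta E_b(x)|\le C(n,s,b,\beta)\,|x|^{b-n-|\beta|}
\qquad\text{for all }x\ne0.
\end{equation}
The function $E_b$ is radial. It is real because the integrand takes
conjugate values at $\alpha$ and $\overline\alpha$.

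Let $f,\widehat f\in L^1(\R^n)$. Since $0<1+s<n$, the Riesz formula
\eqref{eq:riesz} holds on the line $\Re\alpha=1+s$. Multiply it by
$M(\alpha)$ and integrate over this line. Fubini's theorem applies, because
$M$ and $M\kappa_{n,\cdot}$ are integrable on the line, while
$|x|^{1+s-n}f$ and $|\xi|^{-1-s}\widehat f$ are integrable on $\R^n$.
By \eqref{eq:multiplier},
\[
\int_{\R^n}E_{1+s}\,f\dd x=\frac1{(2\pi)^n}\int_{\R^n}m\widehat f\dd\xi.
\]
Since $m$ is even, taking $f\in\mathcal S(\R^n)$ shows that
$\Gamma_{n,s}=E_{1+s}$. This proves \eqref{eq:representation} and the
regularity assertions. Taking $f=\Ls\varphi$ with
$\varphi\in\mathcal S(\R^n)$, for which $m\widehat f=\widehat\varphi$, gives
$\int\Gamma_{n,s}\,\Ls\varphi\dd x=\varphi(0)$. Thus
$\Ls\Gamma_{n,s}=\delta_0$.

\medskip
\noindent\textbf{Step 3. The residues.}
For $p\in P$, let $R_p(x)$ be the residue of
$M(\alpha)\kappa_{n,\alpha}|x|^{\alpha-n}$ at $\alpha=p$. By
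\eqref{eq:shift} and \eqref{eq:decay}, for $b\notin P$,
\begin{equation}\label{eq:expansion}
\Gamma_{n,s}=
\begin{cases}
\displaystyle E_b-\sum_{p\in P\cap[2,b)}R_p,& b>2,\\[3ex]
\displaystyle E_b+\sum_{p\in P\cap(b,2s]}R_p,& b<2s.
\end{cases}
\end{equation}
From \eqref{eq:M-laurent},
\begin{equation}\label{eq:res-simple}
R_{\alpha_k}(x)=(-1)^k\kappa_{n,\alpha_k}|x|^{\alpha_k-n}
\qquad\text{if }\alpha_k\notin\{n,n+2,\ldots\}.
\end{equation}
The only other residue we need is $R_n$. Put $c_n=\omega_{n-1}/(2\pi)^n$.
Since $\Gamma(-h/2)=-(2/h)\Gamma(1-h/2)$,
\begin{align*}
\kappa_{n,n+h}|x|^h
&=-\frac{c_n}{h}\,
\frac{\Gamma(1-\frac h2)\Gamma(\frac n2)}{\Gamma(\frac{n+h}2)}
\Bigl(\frac{|x|}2\Bigr)^h\\
&=-\frac{c_n}{h}+c_n\Bigl(\log\frac1{|x|}+d_n\Bigr)+O(h),
\end{align*}
where $d_n=\log2-\frac\gamma2+\frac{\Gamma'(n/2)}{2\Gamma(n/2)}$ and we used
$\Gamma'(1)=-\gamma$. Multiplying by $M(n+h)$, we find
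\begin{equation}\label{eq:res-n}
R_n(x)=
\begin{cases}
(-1)^kc_n\bigl(\log\frac1{|x|}+d_n\bigr),&\text{if }n=\alpha_k,\\[0.5ex]
-c_nM(n),&\text{if $n$ is not a pole of $M$.}
\end{cases}
\end{equation}
We record that $c_2=1/(2\pi)$, $c_3=1/(2\pi^2)$, $d_2=\log2-\gamma$, and
$\kappa_{n,2}=1/((n-2)\omega_{n-1})$ for $n\ge3$.

Formula \eqref{eq:expansion} is an identity between smooth functions on
$\R^n\setminus\{0\}$. In each case below, the expansion of the gradient
follows by differentiating this identity and using \eqref{eq:remainder} with
$|\beta|=1$.

\medskip
\noindent\textbf{Step 4. The expansions at the origin.}
Choose $b>4-2s$ so that $P\cap(4-2s,b]=\emptyset$. As $|x|\to0$,
\[
E_b(x)=o(|x|^{4-2s-n}),\qquad\nabla E_b(x)=o(|x|^{3-2s-n}).
\]
Since $n+2>4-2s$, the set $P\cap[2,b)$ consists of $\alpha_1=2$,
$\alpha_2=4-2s$, and also $n$ if $n\le\alpha_2$. There are four possible
positions of $n$, and in each we insert \eqref{eq:res-simple} and
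\eqref{eq:res-n} into \eqref{eq:expansion}.

If $n>\alpha_2$, we obtain \eqref{eq:o1} from
\[
\Gamma_{n,s}=\kappa_{n,2}|x|^{2-n}-\kappa_{n,4-2s}|x|^{4-2s-n}+E_b.
\]

If $n=\alpha_2$, then $n=3$, $s=\frac12$, and $P=\mathbb Z$. Here we pass one
more pole and take $b=\frac92$ instead. This gives
\[
\Gamma_{3,1/2}=\frac1{4\pi|x|}-c_3\Bigl(\log\frac1{|x|}+d_3\Bigr)
+\kappa_{3,4}|x|+E_{9/2}.
\]
The last two terms and their gradients are bounded near the origin, which
proves \eqref{eq:o2}.

If $\alpha_1<n<\alpha_2$, then $n=3$, $s<\frac12$, and
\[
\Gamma_{3,s}=\frac1{4\pi|x|}+c_3M(3)-\kappa_{3,4-2s}|x|^{1-2s}+E_b.
\]
Since $M(3)=-\pi/(\theta\sin(\pi/\theta))$, this proves \eqref{eq:o3}.

If $n=\alpha_1=2$, we obtain \eqref{eq:o4} from
\[
\Gamma_{2,s}=c_2\Bigl(\log\frac1{|x|}+d_2\Bigr)
-\kappa_{2,4-2s}|x|^{2-2s}+E_b.
\]

\medskip
\noindent\textbf{Step 5. The expansions at infinity.}
Choose $b\in(\alpha_{-3},\alpha_{-2})$, where $\alpha_{-2}=6s-4$. By
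\eqref{eq:expansion} and \eqref{eq:res-simple},
\[
\Gamma_{n,s}=\kappa_{n,2s}|x|^{2s-n}-\kappa_{n,4s-2}|x|^{4s-2-n}
+\kappa_{n,6s-4}|x|^{6s-4-n}+E_b.
\]
As $b<6s-4<4s-2$, this and \eqref{eq:remainder} give \eqref{eq:i1}. For
$s=\frac12$ the second term vanishes, since $\kappa_{n,0}=0$, and the same
identity gives \eqref{eq:i2}.
\end{proof}

\section{Proof of Theorem \ref{thm:bocher}}\label{sec:bocher}

\begin{proof}
It is enough to show that
\begin{equation}\label{eq:goal}
\int_{\R^n}u\,\Ls\varphi\dd x+\int_{B_1}cu\varphi\dd x\ge0
\qquad\text{whenever }0\le\varphi\in C_c^\infty(B_1).
\end{equation}
Indeed, $\Ls u+cu$ is then a nonnegative distribution in $B_1$, hence a
Radon measure $\nu$, and we take $a=\nu(\{0\})$ and $\mu=\nu-a\delta_0$.

\medskip
\noindent\textbf{Step 1. Two pointwise inequalities.}
The function $\ell(x)=\log|x|$ is subharmonic in $\R^n$ for $n\ge2$. Thus,
for $x\ne0$, we have $\Delta\ell(x)\ge0$, and the mean of $\ell$ over any
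sphere centered at $x$ is at least $\ell(x)$. Writing $(-\Delta)^s\ell(x)$ in
polar coordinates about $x$, we get
\begin{equation}\label{eq:log}
\Ls\ell\le0\qquad\text{in }\R^n\setminus\{0\}.
\end{equation}
Fix a smooth convex function $F$ on $\R$ with $F=0$ on $(-\infty,0]$ and
$F'=1$ on $[1,\infty)$, so that $0\le F'\le1$. If
$w\in\mathcal L^{2s}(\R^n)$ is smooth near $x$, then
\begin{equation}\label{eq:convex}
\Ls[F(w)](x)\le F'(w(x))\,\Ls w(x).
\end{equation}
Indeed, by convexity $v=F(w)-F'(w(x))w$ has a global minimum at $x$, so both
$-\Delta v(x)$ and $(-\Delta)^sv(x)$ are nonpositive.

\medskip
\noindent\textbf{Step 2. The test functions.}
Given $\varphi$ as in \eqref{eq:goal} and $j\ge1$, set
\[
\varphi_j=\frac{F(j\varphi+\ell)-F(\ell)}{j}
=\int_0^{\varphi}F'(jt+\ell)\dd t.
\]
This function vanishes near the origin and wherever $\varphi=0$, so
$\varphi_j\in C_c^\infty(B_1\setminus\{0\})$. The second expression shows
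that $0\le\varphi_j\uparrow\varphi$ in $\R^n\setminus\{0\}$. By hypothesis,
the inequality in \eqref{eq:goal} holds for each $\varphi_j$, and
$\int_{B_1}cu\varphi_j\dd x\to\int_{B_1}cu\varphi\dd x$. We split the other
integral according to whether $\varphi$ vanishes.

The function $F(\ell)$ is smooth in $\R^n$ and grows logarithmically, so
$\Ls[F(\ell)]$ is bounded in $B_1$. By \eqref{eq:convex} and \eqref{eq:log},
\[
\Ls\varphi_j\le F'(j\varphi+\ell)\,\Ls\varphi+\frac Cj
\qquad\text{in }B_1\setminus\{0\}.
\]
The right-hand side is uniformly bounded and tends to $\Ls\varphi$ where
$\varphi>0$. Since $u\ge0$ a.e.\ in $B_1$,
\begin{equation}\label{eq:positive-set}
\limsup_{j\to\infty}\int_{\{\varphi>0\}}u\,\Ls\varphi_j\dd x
\le\int_{\{\varphi>0\}}u\,\Ls\varphi\dd x.
\end{equation}

The gradient of a smooth function vanishes a.e.\ on its zero set. Applying
this twice gives $\Delta\varphi=\Delta\varphi_j=0$ a.e.\ on $\{\varphi=0\}$.
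For a.e.\ $x$ in this set, monotone convergence therefore yields
\[
0\le-\Ls\varphi_j(x)
=A_{n,s}\int_{\R^n}\frac{\varphi_j(y)}{|x-y|^{n+2s}}\dd y
\ \uparrow\ -\Ls\varphi(x).
\]
Since $u\,\Ls\varphi\in L^1(\R^n)$, dominated convergence gives
\begin{equation}\label{eq:zero-set}
\lim_{j\to\infty}\int_{\{\varphi=0\}}u\,\Ls\varphi_j\dd x
=\int_{\{\varphi=0\}}u\,\Ls\varphi\dd x,
\end{equation}
whatever the sign of $u$. By \eqref{eq:positive-set} and
\eqref{eq:zero-set}, the inequality in \eqref{eq:goal} passes from
$\varphi_j$ to $\varphi$.
\end{proof}

\appendix
\section{The Riesz Formula}\label{app:riesz}

\begin{lemma}[Fourier transform of a Riesz kernel]
If $0<\Re\alpha<n$ and $f,\widehat f\in L^1(\R^n)$, then
\begin{equation}\label{eq:riesz}
\kappa_{n,\alpha}\int_{\R^n}|x|^{\alpha-n}f(x)\dd x
=\frac1{(2\pi)^n}\int_{\R^n}|\xi|^{-\alpha}\widehat f(\xi)\dd\xi,
\end{equation}
and both integrals converge absolutely.
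\end{lemma}

\begin{proof}
Both $f$ and $\widehat f$ are integrable and essentially bounded, which
gives the absolute convergence. The Gaussian
$g_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$ satisfies
\[
\int_{\R^n}g_tf\dd x
=\frac1{(2\pi)^n}\int_{\R^n}e^{-t|\xi|^2}\widehat f\dd\xi.
\]
Multiply by $t^{\alpha/2-1}$ and integrate over $t>0$. The substitutions
$\tau=|x|^2/(4t)$ and $\tau=t|\xi|^2$ give
\begin{align*}
\int_0^\infty t^{\alpha/2-1}g_t(x)\dd t
&=\Gamma(\alpha/2)\,\kappa_{n,\alpha}|x|^{\alpha-n},\\
\int_0^\infty t^{\alpha/2-1}e^{-t|\xi|^2}\dd t
&=\Gamma(\alpha/2)\,|\xi|^{-\alpha}.
\end{align*}
The same formulas with $\Re\alpha$ in place of $\alpha$ justify the use of
Fubini's theorem. Dividing by $\Gamma(\alpha/2)$ proves \eqref{eq:riesz}.
\end{proof}

\end{document}
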